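\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{{\bf Interacting Massless Scalar Field Vacuum \\ in de Sitter Spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shift-invariant observables of a free massless scalar field are known to have a de Sitter-invariant vacuum in which their correlations fall off at large separation. Here we extend this result to every polynomial shift-invariant self-interaction, to all orders of renormalized perturbation theory. We show that the correlation functions on the four-sphere continue to local, de Sitter-invariant distributions on the whole of de Sitter spacetime. At order $n$, the connected correlation between shift-invariant observables separated by a time $T$ is $O(T^ne^{-T})$ in Hubble units. The exponent is that of the free field and cannot be improved. We also show, at every order, that the variance of a field difference grows only linearly with time and that correlations of field differences have finite limits at future infinity. The proof moves the vertices of each Feynman graph onto a complex contour that has no light-cone singularities and whose volume grows only linearly with $T$. Obstacles to a similar result for gravity are discussed.
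\end{abstract}

\newpage

\section{Introduction}

Whether a quantum field has a vacuum can depend on which of its operators are counted as observables. A free, massless, minimally coupled scalar field $\phi$ has no de Sitter-invariant Fock vacuum \cite{Allen,AF}. Page and Wu \cite{PW}, whose work overlaps \cite{Folacci,KG,BEM}, observed that the difficulty disappears for operators invariant under $\phi\rightarrow\phi+\mathrm{const}$. They calculated the vacuum correlations of gradients and of field differences and found cluster decomposition. In units in which the Hubble constant is one, their correlations fall off at least as fast as $e^{-T}$ at a proper time separation $T$.

That result concerns a free field, whereas most doubts about the stability of de Sitter spacetime concern interactions, whose effects might accumulate over long times. For massive scalar fields, exponential clustering has been shown to all orders \cite{Hollands,MM}. For a massless field with a potential $\phi^{2p}$, the corresponding result is only that correlations grow at most polynomially in $T$ \cite{Hollands2}. Neither result covers an interacting massless field with an exact shift symmetry, a case raised by Tanaka and Urakawa \cite{TUreview}.

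Here we treat that case in four dimensions. The Lagrangian is
\be\label{L}
\mathcal{L}=-\tfrac12\nabla^a\phi\nabla_a\phi-V,\qquad
V=\sum_{j\ge1}g^jV_j(\nabla\phi,\nabla\nabla\phi,\dots),
\ee
where the $V_j$ are arbitrary real scalar polynomials, with indices contracted by the metric. An example is $V=g(\nabla^a\phi\nabla_a\phi)^2$. A {\em local operator} will mean a tensor polynomial in the derivatives of $\phi$. An {\em observable} will mean a finite sum of products of local operators, smeared with smooth functions of compact support. Expectation values are formal power series in $g$, and $\la\cdots\ra_n$ denotes the coefficient of $g^n$.

Our first result is that {\em the renormalized correlation functions of local operators on the sphere continue, at every order, to distributions on global de Sitter spacetime. These are invariant under the connected de Sitter group, they are Hermitian, and in them operators commute at spacelike separation.}

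The main result is cluster decomposition. Describe the spacetime by the hyperboloid $-(X^0)^2+\vec X^2=1$. For a unit vector $\omega\in S^3$, let $P(\omega)$ be the expanding flat patch $X^0+\omega\cdot\vec X>0$. The boost of rapidity $T$ along $\omega$ carries any compact part of $P(\omega)$ toward the point $\omega$ of future infinity. In the static patch it is translation by the time $T$. Let $\omega_1,\dots,\omega_k$ be distinct, and let $B_i$ be an observable supported in $P(\omega_i)$. Write $\hat B_i(T_i)$ for $B_i-\la B_i\ra$ boosted by $T_i$ along $\omega_i$. We shall show that {\em for all observables $A$ and $A'$ and every $n$ there is a constant $C$ such that
\be\label{main}
\left|\la A\,\hat B_1(T_1)\cdots\hat B_k(T_k)\,A'\ra_n\right|\le C\,T^ne^{-T},
\qquad T=T_1+\dots+T_k,
\ee
whenever all the $T_i$ are sufficiently large.}

For $k=1$ and $A'=1$ this is the cluster property of \cite{PW}, now with interactions and for any number of composite operators. For $k=1$ and $A=A'^\dagger$ it is a no-hair theorem: expectation values in the excited state $A'|0\ra$ approach their vacuum values exponentially.

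The method is to deform the sphere, inside complex de Sitter spacetime, until it passes through the operators. To reach $B_i$ it grows a tube of length about $T_i$, whose cross section has Hubble size. Distinct points of the deformed sphere are never null separated, so it can be treated like a Euclidean space for the purpose of renormalization. Shift invariance makes every propagator decay exponentially along the tubes, and each vertex costs at most one factor of $T$.

\section{Useful Properties of the Complex de Sitter Geometry and Feynman Integrals}

\subsection{Contours}

We use the global coordinates
\be\label{coords}
X=\left(\cot y,\ \frac{\omega}{\sin y}\right),\qquad
ds^2=\frac{-dy^2+d\omega^2}{\sin^2y},
\ee
with $0<y<\pi$ and $\omega\in S^3$. Future infinity is at $y=0$, and the proper time $t$ at fixed $\omega$ is given by $\tan(y/2)=e^{-t}$. We keep $\omega$ real but let $y$ be complex, with $0<\re y<\pi$, and we write $\tau=\im y$. The Euclidean sphere is $\re y=\pi/2$, together with two poles at $\tau=\pm\infty$. Its volume form is the restriction of the holomorphic form $\mu=-i\,dy\wedge d^3\omega/\sin^4y$.

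If $\gamma$ is the angle between $\omega$ and $\omega'$, the invariant interval is
\be\label{z}
z\equiv\frac{1-X\cdot X'}{2}=\frac{N}{2\sin y\sin y'},\qquad N=\cos(y-y')-\cos\gamma .
\ee
Up to a constant, the propagator of the nonconstant modes on the sphere is \cite{PW,Folacci}
\be\label{G}
G=\frac{1}{16\pi^2}\left(\frac1z-2\ln z\right).
\ee
The Euclidean correlation functions are obtained by expanding $\exp(-\int V)$ and applying Wick's theorem. We omit lines from a vertex to itself, which amounts to normal ordering, and components with no external point, which cancel in the normalization. Shift invariance implies that every line has a derivative at each end:
\be\label{K}
K=\nabla^p\nabla'^{\,q}G,\qquad p,q\ge1 .
\ee
Thus $K$ is a polynomial in $1/z$ and in the covariant derivatives of $z$. It is single valued, and it is holomorphic wherever $z\ne0$.

By a {\em contour} we mean the two poles together with a surface
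\be\label{contour}
y=h(\tau,\omega)+i\tau,\qquad 0<h<\pi,\qquad |\nabla_\omega h|<1,
\ee
where $h$ is smooth and equals $\pi/2$ for large $|\tau|$. There is no restriction on $\partial_\tau h$, so any finite set of points with distinct values of $\tau$ lies on a contour. The functions $h$ whose contours pass through given points form a convex set. We label the points of a contour by the unit vectors $u=(\tanh\tau,\omega/\cosh\tau)\in S^4$, and we put $r=|u-u'|$ and $w=\sin y/\cosh\tau$.

Suppose that $|\nabla_\omega h|\le c<1$ and $|\partial_\tau h|\le M$, with $M\ge1$. Then any two points of the contour obey
\be\label{elliptic}
\frac{1}{CM^2}\,\frac{r^2}{|ww'|}\le|z|\le CM^2\,\frac{r^2}{|ww'|},
\ee
where $C$ depends only on $c$. To see this, put $y-y'=a+ib$, so that $|a|\le c\gamma+M|b|$, and use
\begin{align}
|N|^2&=4\prod_\pm\left[\sin^2\frac{\gamma\pm a}{2}+\sinh^2\frac b2\right],\label{N2}\\
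r^2\cosh\tau\cosh\tau'&=4\left[\sin^2\frac\gamma2+\sinh^2\frac b2\right].\label{r2}
\end{align}
Each bracket in (\ref{N2}) is at most $CM^2$ times the bracket in (\ref{r2}). For the lower bound there are two cases. If $M|b|\ge(1-c)\gamma/2$, the term $\sinh^2(b/2)$ alone is at least $1/(CM^2)$ times the bracket in (\ref{r2}). Otherwise $|a|\le(1+c)\gamma/2$, and since $\gamma\le\pi$, both sines in (\ref{N2}) are at least $\gamma/C$. This proves (\ref{elliptic}).

Moreover, $\im N=-\sin a\sinh b$ vanishes only if $a=0$ or $b=0$, and in either case $N>0$ for distinct points. Also $\re\sin y>0$. We may therefore define $\ln z$ on every contour by taking the principal logarithm of each factor in (\ref{z}). This branch varies continuously with the contour, extends to the poles, is real on the Euclidean sphere, and has $|\arg z|\le2\pi$.

\subsection{Short-Distance Singularities}\label{short}

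Consider a graph with $n$ interaction vertices $v_1,\dots,v_n$ and $E$ lines, whose external points $x_a$ are distinct points of a contour. Give each line $e$ a complex parameter $\lambda_e$, and define
\be\label{Ilambda}
I_\lambda=\int\mu(v_1)\cdots\mu(v_n)\,F_\lambda,\qquad F_\lambda=\prod_ez_e^{\lambda_e}K_e ,
\ee
with the indices contracted as the vertices prescribe. Each $v_j$ runs over the contour. If all the $\re\lambda_e$ are large, (\ref{elliptic}) shows that $F_\lambda$ has as many continuous derivatives as we wish, even at coincident points.

To continue $I_\lambda$ in $\lambda$, we need a quantitative form of a standard argument \cite{Speer,Dang,DZ}. Take $p$ points $\xi_1,\dots,\xi_p$ in the unit ball of $\mathbb{R}^4$, at most one of which is held fixed. Consider the integral over the others,
\be
J_\lambda=\int d\xi\;\psi(\xi)\prod_ez_e^{\lambda_e-k_e}.
\ee
Here the $k_e$ are integers and $\psi$ is smooth with compact support. The function $z(\xi,\xi')$ is smooth, vanishes to second order at $\xi=\xi'$, and obeys $|z|\ge\epsilon|\xi-\xi'|^2$ and $|\arg z|\le2\pi$. For a subset $S$ of the points that contains both ends of some line, let $\lambda_S$ be the sum of $\lambda_e$ over all such lines.

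Then $J_\lambda$ is meromorphic, with at most simple poles along the hyperplanes $2\lambda_S\in\mathbb{Z}$. Furthermore, if $\sum_e|\lambda_e|\le1/4$ and all $|\lambda_S|\ge\nu$, where $0<\nu\le1$, then
\be\label{local}
|J_\lambda|\le C\,\nu^{-(p-1)}\,\|\psi\|_{C^Q}.
\ee
The number $Q$ of derivatives depends only on the graph and the $k_e$. The constant $C$ is bounded by a polynomial in $1/\epsilon$ and in the sizes of finitely many derivatives of $z$.

For the proof we use the compactification of the space of distinct points as a manifold with corners \cite{FM,AS}. The part of it that we need is covered by finitely many charts, each with the following properties.
\begin{itemize}
\item It has at most $p-1$ boundary coordinates $\sigma_S\ge0$, labelled by subsets $S$ of at least two points, any two of which are nested or disjoint.
\item Each difference $\xi_i-\xi_j$ is $\prod_{S\ni i,j}\sigma_S$ times a smooth nonvanishing vector.
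\item The measure $d\xi$ is $\prod_S\sigma_S^{4|S|-5}$ times a smooth density.
\end{itemize}
By Taylor's theorem, $z(\xi_i,\xi_j)$ is a quadratic form in $\xi_i-\xi_j$ with smooth coefficients. It is therefore $\prod_{S\ni i,j}\sigma_S^2$ times a smooth function, and the modulus of that function is at least $\epsilon/C$. After a partition of unity, $J_\lambda$ is a sum of integrals of $\prod_S\sigma_S^{2\lambda_S+m_S}$, with integers $m_S$, against smooth functions that are entire in $\lambda$.

A subset containing no line has $m_S>0$ and needs no continuation. For each other subset, $j$ integrations by parts raise the power of $\sigma_S$ by $j$ and divide by $(2\lambda_S+m_S+1)\cdots(2\lambda_S+m_S+j)$. This gives the continuation. When $\sum_e|\lambda_e|\le1/4$, at most one of these factors is small, namely $2\lambda_S$, and (\ref{local}) follows.

The same proof applies to several sets of points in separate balls, with $\psi$ depending on all of them. The exponents $p-1$ then add. A partition of unity on the contour now shows that $I_\lambda$ is meromorphic, with poles only at $2\lambda_S\in\mathbb{Z}$.

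\subsection{Renormalization}\label{renorm}

A {\em renormalization scheme} is a rule that extends the product of the lines of each graph, from distinct points on the sphere, to a distribution defined for all points. The rule must be linear, real, $O(5)$-covariant, and independent of the labelling. It must also factorize \cite{Keller}: where the points fall into two separated sets, the result is the product of the distributions of the two sets and of the lines joining them.

Two such schemes differ by finite counterterms \cite{PS}. Indeed, suppose that they agree for fewer than $j$ points. By factorization, their difference for $j$ points is supported where all $j$ coincide. By covariance, integrating it over the relative positions gives a polynomial with constant coefficients in the uncontracted legs and their derivatives. This can be absorbed into $V$ or into an external operator, and one proceeds to $j+1$. Terms in which two external points coincide do not concern us.

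Every leg carries a derivative, so the counterterms are again shift invariant. They are also of order $g$ or higher. Hence a correlation function at order $g^n$ in any one scheme is a finite sum of graphs in any other scheme, with lines (\ref{K}) and at most $n$ interaction vertices. It is thus enough to prove our general results in one convenient scheme.

We use Speer's \cite{Speer}. The renormalized graph is
\be\label{R}
I=\frac1{E!}\sum_{\Pi}\ \oint I_\lambda\prod_e\frac{d\lambda_e}{2\pi i\lambda_e},
\qquad |\lambda_e|=2^{\Pi(e)}\nu ,
\ee
where $\Pi$ runs over the numberings of the lines by $1,\dots,E$, and $0<\nu\le2^{-E-3}$. On these circles $|\lambda_S|\ge\nu$. By Cauchy's theorem the small radii may be changed freely, provided that each exceeds the sum of the smaller ones. In particular, $I$ does not depend on $\nu$.

To check factorization, note that the regulated distribution is holomorphic in the parameters of the lines joining two separated sets. Their integrals simply set those parameters to zero. The remaining integrals, and the average over $\Pi$, split into one factor for each set. The other requirements are evident from (\ref{R}).

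When we speak of field differences, we use a scheme with the usual normalization of the elementary field: a line ending at a point with no other lines is the unmodified distributional derivative of $G$. This can always be imposed, since smearing that point makes the line smooth. The operator $\nabla_a\phi$ then has no curl. As de Sitter spacetime is simply connected, $\int f\phi$ is a well-defined observable whenever $\int f=0$. By the preceding paragraphs, results proved with (\ref{R}) apply to it.

\section{Shift-Invariant Correlation Functions to All Orders}

\subsection{Continuation from the Sphere}\label{cont}

Take a smooth family of contours, with external points moving on them, and at first let the $\re\lambda_e$ be large. Pull the form $F_\lambda\,\mu(v_1)\cdots\mu(v_n)$ back to the product of the parameter space with $(S^4)^n$. The result is continuously differentiable. Away from coincident points the form is holomorphic, and it already contains all the holomorphic differentials of the $v_j$. Its exterior derivative therefore involves only derivatives with respect to the external points. Since $(S^4)^n$ has no boundary, Stokes' theorem gives
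\be\label{dI}
dI_\lambda=\sum_a dx_a\cdot\int\mu(v_1)\cdots\mu(v_n)\,\frac{\partial F_\lambda}{\partial x_a}.
\ee

If the external points are fixed, the right side vanishes. The contours through given points form a convex set, so $I_\lambda$ does not depend on which one is used. Any small motion of the external points can be followed by a motion of the contour, and (\ref{dI}) contains no $d\bar y_a$. Hence $I_\lambda$ is holomorphic in the $y_a$ near every configuration that lies on a contour.

Next let a Killing vector act on all the points. The integrand is invariant, and its Lie derivative with respect to any $v_j$ is an exact form. The sum of the Lie derivatives of $I_\lambda$ with respect to the external points therefore vanishes.

These statements persist under continuation in $\lambda$, since the estimates of Section~\ref{short} are locally uniform and also apply to the differentiated integrands. They thus hold for $I$, which is smooth in the $\omega_a$ as well. In particular, each Euclidean $m$-point function continues holomorphically to the domain
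\be\label{tube}
0<\re y_a<\pi,\qquad\tau_1>\tau_2>\dots>\tau_m .
\ee
The limit $\tau_a\rightarrow0$ in this domain is the usual $i\epsilon$ prescription for $\la O_1(x_1)\cdots O_m(x_m)\ra$.

\subsection{A Bound for Every Graph}\label{bound}

One estimate will control both this limit and the limit of large separation. Fix distinct $\omega_1,\dots,\omega_k$, where $k=0$ is allowed, and a constant $0<c_0<1$. Let the numbers $\ell_i=e^{-T_i}$ be sufficiently small, let $T=\sum_iT_i$, and let $0<\delta<1$. Suppose that each external point is either {\em ordinary} or belongs to one of $k$ nonempty {\em groups}, and assign it a size $\ell$, as follows:
\be\label{points}
\begin{array}{lll}
\mbox{ordinary:}&\ell=1,&c_0\le\re y\le\pi-c_0,\quad|\tau|\le1;\\[2pt]
\mbox{group $i$:}&\ell=\ell_i,&\re y\ge c_0\ell_i,\quad|y|\le\ell_i/c_0,\quad\gamma(\omega,\omega_i)\le\ell_i/c_0 .
\end{array}
\ee
Suppose also that any two external points, unless they belong to two different groups, obey
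\be\label{gap}
|\tau-\tau'|\ge\delta\max(\ell,\ell').
\ee
Tensor components at an external point refer to the coordinates $y/\ell$ and $\omega/\ell$, where $\omega$ stands for normal coordinates on $S^3$.

We claim that {\em if a graph with $n$ interaction vertices connects each group to some external point outside that group, then
\be\label{estimate}
|I|\le C\delta^{-C}(1+T)^ne^{-T},
\ee
where $C$ is independent of $\delta$, of the $T_i$, and of the external points.}

Powers of $\delta$ will be harmless. In this subsection we therefore write $a\lesssim b$ for $a\le C\delta^{-C}b$, and $a\sim b$ if also $b\lesssim a$.

\subsubsection{The Contour}

Let $u_i$ be the label with $\tau=0$ and $\omega=\omega_i$, and define
\be
\rho_i(u)=\left(\ell_i^2+|u-u_i|^2\right)^{1/2},\qquad\rho=c_1\prod_i\rho_i .
\ee
The constant $c_1$ is fixed so that $\rho$ and its gradient are at most $1/10$. At most one $\rho_i$ is small at any point. Hence $\rho$ is comparable to the smallest $\rho_i$ (it is constant if $k=0$), and its $j$th derivatives are $\lesssim\rho^{1-j}$.

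For each external point choose a smooth cutoff $0\le\beta_a\le1$ that equals one at the point and vanishes for $|\tau-\tau_a|\ge\delta\ell/3$. For an ordinary point it is a fixed function of $(\tau-\tau_a)/(\delta\ell)$. For a point of group $i$ it has in addition a factor, of fixed shape in $\omega/\ell_i$, that vanishes for $\gamma(\omega,\omega_i)\ge\Lambda\ell_i$ and has slope at most $2/(\Lambda\ell_i)$. Here $\Lambda$ is a large constant. Add one more cutoff $\beta_\infty(\tau)$, equal to zero for $|\tau|\le2$ and to one for $|\tau|\ge3$, and put $y_\infty=\pi/2$. These cutoffs have disjoint supports. We take
\be\label{h}
h=\rho+\sum_a\beta_a\,(\re y_a-\rho).
\ee

On the support of a cutoff of group $i$ we have $|\re y_a-\rho|\le(C+\Lambda/10)\ell_i$, with $C$ independent of $\Lambda$. There $|\nabla_\omega h|\le1/10+1/5+2C/\Lambda$, which is less than $1/2$ for large $\Lambda$. Elsewhere $|\nabla_\omega h|\le1/10$. Thus (\ref{h}) defines a contour through all the external points.

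On the support of a cutoff of group $i$ we also have $\rho\sim\ell_i\sim\re y_a$. On the support of an ordinary cutoff, or of $\beta_\infty$, we have $\rho\sim1$. Indeed, by (\ref{gap}) such a point is at least $\delta/C$ from the points of any group $i$. Those lie within $C\ell_i$ of $u_i$, so $\rho_i\ge\delta/C$. It follows that everywhere
\be\label{hbounds}
h\sim\rho,\qquad h\le\pi-c_0,\qquad|\partial^jh|\lesssim\rho^{1-j}.
\ee
Since $|\sin y|^2=\sin^2h+\sinh^2\tau$ and $|\tanh\tau|\lesssim\rho$, we get $|w|\sim\rho$. Then (\ref{elliptic}), with $M\lesssim1$, gives
\be\label{zsize}
|z|\sim\frac{r^2}{\rho\rho'} .
\ee

Near each point we use {\em scaled coordinates}, obtained by dividing by the value of $\rho$ at that point. We do this both to the spacetime coordinates $(y,\omega)$ and to the real coordinates $(\tau,\omega)$ on the contour. In the caps $|\tau|>3$, where the contour is the round sphere, we use fixed analytic charts instead. By (\ref{hbounds}), in scaled coordinates the metric, its inverse, the volume form, and the embedding of the contour are $\lesssim1$, and so are their derivatives of each order.

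\subsubsection{Cells and Blocks}

Cover $S^4$ by balls, which we call cells, of radius $\varepsilon\rho$, where $\rho$ is evaluated at the center and $\varepsilon$ is a small constant times $\delta$. Since $\rho$ has a bounded gradient, this can be done so that the doubled balls have bounded overlap, and so that there is a subordinate partition of unity whose scaled derivatives are $\lesssim1$. The number of cells is
\be\label{cells}
\lesssim\int\frac{d^4u}{\rho^4}\lesssim1+T .
\ee

Insert this partition of unity at every interaction vertex of (\ref{Ilambda}), and assign each external point to a cell containing it. In a given term, call two points neighbors if their doubled cells meet. Call the connected sets of neighbors {\em blocks}. The diameter of a block is at most a constant times $\varepsilon\rho$. By (\ref{gap}), we can choose $\varepsilon$ so that each block lies in one scaled chart and contains at most one external point. Points in different blocks have $r\gtrsim\max(\rho,\rho')$.

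\subsubsection{The Lines}

The distance along the tubes is measured by
\be
d(u,u')=\sum_i\left|\ln\frac{\rho_i(u)}{\rho_i(u')}\right|\le T+C .
\ee
Consider a line between different blocks. If both ends lie in a small fixed neighborhood of the same $u_i$, then $r\le\rho_i+\rho_i'$, so $r\sim\max(\rho,\rho')$. Otherwise $r\sim1$, and for each $i$ at least one of $\rho_i$ and $\rho_i'$ is $\sim1$. In both cases
\be\label{dist}
\frac{\rho\rho'}{r^2}\sim e^{-d}.
\ee

We now use shift invariance. By (\ref{z}) and (\ref{G}),
\be\label{split}
16\pi^2G=\frac{2\sin y\sin y'}{N}-2\ln N+2\ln\sin y+2\ln\sin y'+2\ln2 .
\ee
The last three terms are annihilated by the derivatives in (\ref{K}). For $|\tau|,|\tau'|\le4$ we have $|N|\sim r^2$. The first derivatives of $N$ with respect to the unscaled coordinates are $\lesssim r$, and its higher derivatives are bounded. Hence the $j$th derivatives of $\ln N$, for $j\ge1$, are $\lesssim r^{-j}$, and those of $1/N$ are $\lesssim r^{-2-j}$.

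Each scaled derivative therefore brings a factor $\rho/r\lesssim1$ or $\rho'/r\lesssim1$. There is at least one of each kind, so $\ln N$ contributes $\lesssim\rho\rho'/r^2$. The first term of (\ref{split}) obeys the same bound, since $\sin y$ and its scaled derivatives are $\lesssim\rho$. Thus
\be\label{decay}
|\partial^jK|\lesssim e^{-d}
\ee
for scaled derivatives of any order $j\ge0$. If the primed end lies in a cap, replace $N$ by $N/\sin y'$, which is regular there, and replace $\sin y'$ by 1; likewise for the other end. In that case $r\sim1$, and (\ref{decay}) follows in the same way.

In (\ref{R}) we now choose
\be\label{nu}
\nu=\frac{2^{-E-3}}{1+T}.
\ee
Then $|\lambda_e|\,d$ is bounded. By (\ref{zsize}) and (\ref{dist}), $|z|\sim e^d$, and the estimates just made show that the scaled derivatives of $\ln z$ are $\lesssim1$. So the factor $z^{\lambda_e}$ does not spoil (\ref{decay}).

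For a line within a block, $r\lesssim\rho\sim\rho'$ and $e^{-d}\sim1$. Here $N$ and its scaled derivatives are $\lesssim\rho^2$, so $z$ and its scaled derivatives are $\lesssim1$. By (\ref{zsize}), $|z|\gtrsim|\xi-\xi'|^2$ in the scaled coordinates $\xi$ of the contour. Such a line is therefore of the form treated in Section~\ref{short}, with all constants $\lesssim1$.

\subsubsection{The Sum over Cells}

Fix an assignment of the vertices to cells. Collect into a function $\psi$ everything in the integrand except the powers of $z$ on lines within blocks. By (\ref{decay}),
\be
\|\psi\|_{C^Q}\lesssim\exp\Big(-\sum_ed_e\Big),
\ee
where $d_e$ may be evaluated at the centers of the cells. By assumption, for each $i$ the graph contains a path from a point of group $i$, where $\rho_i\sim e^{-T_i}$, to an external point where $\rho_i\sim1$. Apply the triangle inequality along that path to the $i$th term of $d$. Adding over $i$ gives $\|\psi\|_{C^Q}\lesssim e^{-T}$.

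Suppose that $j$ of the blocks contain no external point. Each other block contains exactly one, so the numbers $p-1$ of the blocks add up to $n-j$. By (\ref{local}) and (\ref{nu}), this assignment contributes $\lesssim(1+T)^{n-j}e^{-T}$ on the circles of (\ref{R}).

Once one cell of each block is given, there are boundedly many choices for the other cells. By (\ref{cells}), there are thus $\lesssim(1+T)^j$ assignments with this value of $j$. Summing over them and over $j$, and averaging over the circles, proves (\ref{estimate}).

\subsection{Correlation Functions in Real Spacetime}\label{real}

We use the following standard fact (\cite{Hormander}, Theorem 3.1.15 and its proof). Let a function of $y_1,\dots,y_m$ be holomorphic when the real parts lie in an open set and the vector $\vec\tau$ of imaginary parts is small and lies in an open convex cone. Suppose that it is bounded there by $C|\vec\tau|^{-Q}$. Then it has a distributional limit as $\vec\tau\rightarrow0$ in the cone. On test functions with a fixed compact support, the limit is bounded by a fixed multiple of $C$ times their $C^{Q+1}$ norm. For us the $\omega_a$ are parameters, over which we also integrate.

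With $k=0$, the estimate (\ref{estimate}) supplies this bound on every closed subcone of (\ref{tube}), with $\delta$ proportional to $|\vec\tau|$. Hence $\la O_1(x_1)\cdots O_m(x_m)\ra_n$ exists as a distribution on global de Sitter spacetime. The identities for Killing vectors in Section~\ref{cont} pass to the limit and give de Sitter invariance.

Complex conjugation replaces $h(\tau,\omega)$ by $h(-\tau,\omega)$ and $\lambda_e$ by $\bar\lambda_e$. It preserves (\ref{R}) and reverses the order in (\ref{tube}). This gives Hermiticity, $\la A\ra^*=\la A^\dagger\ra$.

For commutativity, let $x_a$ and $x_{a+1}$ lie near a pair of spacelike separated points, for which $|y_a-y_{a+1}|<\gamma$. In (\ref{h}) use a single cutoff for both, equal to one for $\tau$ between $\tau_a$ and $\tau_{a+1}$. Replace the constant $\re y_a$ multiplying it by a smooth function of $\omega$, with values in $(0,\pi)$ and slope at most some $c<1$, that takes the required values at $\omega_a$ and $\omega_{a+1}$. The two points stay a fixed distance apart on the contour, so (\ref{estimate}) holds with no condition on $\tau_a-\tau_{a+1}$. Both orderings then lie in one convex cone, and their limits agree. This completes the proof of the first result stated in the Introduction.

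\subsection{Cluster Decomposition}

Write $X^\pm=X^0\pm\omega_i\cdot\vec X$, and let $\perp$ denote components orthogonal to $\omega_i$. The boost multiplies $X^\pm$ by $e^{\pm T_i}$. By (\ref{coords}), the boosted point has
\be
\cot y=\tfrac12\left(X^+/\ell_i+\ell_iX^-\right),\qquad\omega_\perp=X_\perp\sin y .
\ee
As $\ell_i\rightarrow0$, therefore,
\be
\frac{(y,\omega_\perp)}{\ell_i}\longrightarrow\frac{2\,(1,X_\perp)}{X^+},
\ee
with all derivatives, uniformly on compact parts of $P(\omega_i)$. The right side is a system of coordinates on the flat patch. In the coordinates $(y,\omega)/\ell_i$, the boosted smearing functions of $B_i$ thus have uniformly bounded derivatives. For small enough $c_0$ their supports satisfy the conditions (\ref{points}) for group $i$. The points of $A$ and $A'$ are ordinary.

Renormalized graphs factorize over their connected components. By inclusion and exclusion, subtracting the $\la B_i\ra$ in (\ref{main}) removes exactly those graphs in which some group is connected to no external point outside it. All the remaining graphs meet the condition for (\ref{estimate}).

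Now give each external point the imaginary part $\tau_a=\eta\,\ell\kappa_a$, where $\ell$ is its size and $\eta>0$ is small. Take $\kappa_a$ in $(1,2)$ for $A$, in $(-\frac12,\frac12)$ for each $B_i$, and in $(-2,-1)$ for $A'$, decreasing from left to right within each factor. In a narrow cone about this direction, (\ref{gap}) holds with $\delta$ proportional to $\eta$, independently of the $T_i$. Apply the fact quoted in Section~\ref{real} to the variables $y_a/\ell$. By (\ref{estimate}), the smeared limit as $\eta\rightarrow0$ is bounded by $C(1+T)^ne^{-T}$.

Along a generic ray of this cone the $\tau_a$ are distinct. They are ordered as the operators are in (\ref{main}), except that points of different groups may be interleaved. For large $T_i$ such points are spacelike separated, so their order is immaterial. This proves (\ref{main}).

The result also covers large spatial separations. For $k=1$ the constant is uniform in $\omega_1$, and in smearing functions with bounded derivatives whose supports remain bounded and stay a fixed distance inside $P(\omega_1)$. A spatial translation by $R$ in a flat patch is a rotation followed by a boost with $\cosh T=1+R^2/2$. It sends a compact part of the patch to points with $X^0$ of order $R^2$, so the rotated support does stay a fixed distance inside the patch belonging to that boost. If $B_R$ is the translate of an observable $B$ in the patch, then
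\be
\big[\la AB_RA'\ra-\la AA'\ra\la B\ra\big]_n=O(R^{-2}\ln^nR).
\ee

\subsection{Some Examples}

For field differences one can say more. In the formulas below, the error terms refer to the coefficient of $g^n$.

\subsubsection{Two Differences at a Large Time Separation}

On the sphere, the interacting two-point function of the gradient is $\nabla_a\nabla_{b'}\cG$, where $\cG$ is a real function of the geodesic distance. Put both points at the same $\omega$, with complex proper times $t$ and $t'$. Let $F_\parallel$ be the component of the two-point function along the unit time direction at both points, and let $F_\perp$ be its component along a parallel-transported unit spatial vector. By de Sitter invariance these depend only on $T=t-t'$, and they determine the two-point function at all timelike separations. The relations
\be\label{F}
F_\parallel=-\cG''(T),\qquad F_\perp=\frac{\cG'(T)}{\sinh T}
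\ee
hold on the sphere, where $T$ is imaginary. They continue to the strip $-\pi<\im T<0$, and on its real boundary $\cG(-T)=\cG(T)^*$.

In terms of proper time, $\tanh\tau=-\sin(\im t)/\cosh(\re t)$. For real $T>0$, the points $t=T+i\theta-i\epsilon$ and $t'=i\theta$ therefore obey $\tau>\tau'$ for all $0\le\theta\le\pi/4$. We may evaluate (\ref{F}) at $\theta=\pi/4$, where $\epsilon$ can be set to zero. For large $T$, the first point then has $y\approx2e^{-T}e^{-i\pi/4}$ and forms a group. The second is ordinary, and (\ref{gap}) holds with $\delta=1/2$.

Since $\la\nabla_a\phi\ra=0$ by invariance, (\ref{estimate}) gives $F_\parallel=O(T^ne^{-T})$ without any smearing. Integrating (\ref{F}), we find
\be\label{linear}
\cG'(T)=-\tfrac12D+O(T^ne^{-T}),\qquad
\cG(T)=-\tfrac12DT+\mathrm{const}+O(T^ne^{-T}).
\ee
Here $D$ is a power series in $g$, and (\ref{G}) shows that $D=1/(4\pi^2)+O(g)$. It follows that
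\be\label{perp}
F_\perp=-De^{-T}+O(T^ne^{-2T}).
\ee
So the leading term of $F_\perp$ contains no secular power of $T$ at any order.

In Configuration 1 of \cite{PW} there are two pairs of points, $(x_1,x_2)$ and $(x_3,x_4)$, each of spatial length $L<\pi$. We take the first pair to be the later one. The proper time from $x_3$ to $x_1$, and from $x_4$ to $x_2$, is $T$. Along the two diagonals it is $\tilde T$, with $\cosh\tilde T=\cosh T-2\sin^2(L/2)$. By (\ref{linear}),
\begin{align}
\la[\phi(x_1)-\phi(x_2)][\phi(x_3)-\phi(x_4)]\ra&=2\cG(T)-2\cG(\tilde T)\nonumber\\
&=-4D\sin^2(L/2)\,e^{-T}+O(T^ne^{-2T}).\label{config}
\end{align}
For $g=0$ this agrees with the formula of \cite{PW}. The interaction changes only the coefficient of the leading term. Since $D\ne0$, the exponent in (\ref{main}) cannot be improved.

Finally, let $\Delta_T=\int dt\,[f(t-T)-f(t)]\,\phi(t)$ along a timelike geodesic, where $f$ is a real test function of unit integral. Smearing in time suffices, by Section~\ref{real}. Equation (\ref{linear}) gives
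\be\label{variance}
\la\Delta_T^2\ra=(\re D)\,T+\mathrm{const}+O(T^ne^{-T}).
\ee
The linear growth found for the free field \cite{KG,PW} thus acquires no term in $T^2$, or in any higher power, at any order.

\subsubsection{Differences at Future Infinity}

Let $\omega_1,\dots,\omega_{2k}$ be distinct. Let $\phi_i(T)$ be the field smeared with a function of unit integral supported in $P(\omega_i)$, and then boosted by $T$ along $\omega_i$. We claim that
\be\label{late}
\Big\la\prod_{j=1}^k\left[\phi_{2j-1}(T)-\phi_{2j}(T)\right]\Big\ra=\mathrm{const}+O(T^ne^{-T}).
\ee

Fix a large $T_0$ and write $\phi_i(T)=\phi_i(T_0)+\int_{T_0}^TdT_i\,B_i(T_i)$. Here $B_i$ is the smeared derivative of $\phi$ along the boost Killing vector, an observable of zero mean. On expanding (\ref{late}), each bracket supplies either one such integral or the fixed difference $\phi_{2j-1}(T_0)-\phi_{2j}(T_0)$.

This fixed difference is $\nabla\phi$ smeared over a thin tube at $y$ of order $e^{-T_0}$, and the tube can be chosen to avoid all the other $\omega_i$. For large $T_0$ it is then spacelike separated from the $B_i(T_i)$ of the other brackets. We may therefore move all the fixed differences to the left and regard their product as $A$. By (\ref{main}), each multiple integral over the $T_i$ converges absolutely as $T\rightarrow\infty$, and the part in which some $T_i$ exceeds $T$ is $O(T^ne^{-T})$. This proves (\ref{late}).

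\section{Discussion}

We have shown that the de Sitter invariance and the cluster decomposition of shift-invariant correlation functions survive every interaction of the form (\ref{L}), to all orders. The proof is unchanged for several fields, each with its own shift symmetry.

The results are perturbative. We make no claim about summing the series, and we have not examined positivity beyond order $g^0$, where the expectation values are those of the free vacuum. We have also not determined whether the factor $T^n$ in (\ref{main}) can always be removed, as it can in (\ref{perp}) and (\ref{config}).

The free theory was developed by Folacci \cite{Folacci}, Kirsten and Garriga \cite{KG}, Bros, Epstein, and Moschella \cite{BEM}, and Page and Wu \cite{PW}. More recently, Kudler-Flam, Prabhu, and Satishchandran \cite{KPS} obtained the vacuum on the free shift-invariant algebra from a general criterion involving horizon memory, and studied free fields coupled to classical sources.

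Hollands \cite{Hollands} and Marolf and Morrison \cite{MM} have given the results closest to ours, for massive fields and by means of Mellin-Barnes representations. The use of three factors $AB(T)A'$ to express clustering, and its reading as a no-hair theorem, come from their work. Marolf and Morrison allow derivative couplings, but their decay exponent is set by the lightest mass and vanishes with it. They suggested that perturbative stability should hold whenever the free Euclidean vacuum exists and its correlations decay. Equation (\ref{main}) confirms this in a massless case, where those two conditions hold only for the shift-invariant observables.

That derivative interactions should be harmless at late times has long been expected in cosmology. Weinberg \cite{Weinberg} analyzed the late-time convergence of the time integrals at fixed momenta. All-order arguments for the constancy of the curvature perturbation were given in \cite{SZ,ABG}, and an effective-theory power counting in \cite{CG}. Tanaka and Urakawa \cite{TU} emphasized that modes of Hubble size and smaller must also be controlled, and excluded secular growth in the Euclidean vacuum up to a certain order. For a field on a fixed background, (\ref{late}) proves the expected freezing with all wavelengths and all counterterms included.

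Several of our tools are borrowed. The renormalization is Speer's \cite{Speer}, and complex powers of the interval were used in curved spacetime in \cite{Hollands,Dang}. Complex contours for de Sitter vertices appear, for example, in \cite{HMM,KT}. Bassett, Cacciatori, and Moschella \cite{BCM} have recently combined them with an analytic regulator in calculations at one and two loops. The idea that suitable complex metrics behave like Euclidean ones is developed by Kontsevich and Segal \cite{KS}, though we need only the condition (\ref{elliptic}). Decomposition into cells is familiar from constructive field theory. The new ingredient is the contour (\ref{h}), on which the short-distance estimates are uniform in $T$ while the volume grows only linearly.

For gravity, the linearized Weyl correlation function is infrared finite and de Sitter invariant, but Mora, Tsamis, and Woodard \cite{MTW} doubt that this persists at the next order. In the scalar model proposed in \cite{PW} as an analogue, it persists at every order. Our argument does not settle the gravitational question, however. It uses the symmetry through (\ref{K}), which removes the growing terms of (\ref{split}) from each line separately. Gravitational vertices contain the undifferentiated metric perturbation, so any corresponding cancellation would have to occur between graphs, and for observables that are not local. Contours like (\ref{h}) may still be useful there, since they separate that cancellation from the singularities on the light cone.

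\end{document}
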